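\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{ON THE EXACT MOMENTUM COST OF WHICH-PATH INFORMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the least momentum disturbance with which a given amount of
which-path information can be obtained in the two-slit experiment, for
arbitrary devices and for every nondecreasing cost of the momentum transfer.
Two cavities in even and odd coherent states are optimal for all these costs at
once. We also treat $N$ slits, and we disprove two conjectures of Garretson,
Wiseman, Pope and Pegg on the weak-valued momentum transfer.
\end{abstract}

Scully, Englert and Walther argued that micromaser cavities placed at two slits
can record the path of an atom without transferring momentum to it, so that
complementarity does not rest on the uncertainty principle \cite{SEW}. Guerra
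gave a dispersive scheme in which even the cavity fields are left unchanged, and
drew the same conclusion \cite{Guerra}. Storey \textit{et al.} held instead that
a transfer of order $\hbar/d$ is always present, $d$ being the slit separation
\cite{STCW}. The sharp form of their result, a transfer of at least $h/4d$,
refers to an incident plane wave or to a quasiprobability \cite{W97}. Other work
describes the loss of fringes by virtual kicks \cite{Qureshi} or recasts duality
relations as entropic uncertainty relations \cite{Coles}; see \cite{review} for
a recent review.

For the momentum distribution of the two-slit state itself, the best results
known to us are Wiseman's. He showed that perfect path detection displaces this
distribution by at least $2\hbar/\pi d$ in the Monge distance \cite{Monge}. He
also bounded the mean absolute Bohmian transfer below by $2\hbar(1-V)/\pi d$
when a visibility $V$ remains \cite{Bohm}, and this has been tested \cite{Xiao}.
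These results concern the first moment only, infinitely narrow and equally
illuminated slits, and measurement operators which are functions of position.
Here we obtain the optimal bound with none of these restrictions. It gives every
absolute moment, the probability of exceeding any threshold, and the largest
transfer. We borrow the transport distance from \cite{Monge}, the modular
momentum from \cite{APP}, and the averaging over a symmetry from the theory of
measurement uncertainty \cite{Werner}.

We use units with $\hbar=d=1$, restoring them in some results. The state
$|\zeta_j\rangle$ of an atom leaving slit $j=1,2$ has wave function $\chi(x-j)$,
where $\chi$ is any normalized function vanishing outside $[0,w]$, and $w\le1$.
Its momentum density $E(p)$ satisfies
\begin{equation}
\int E(p)e^{ikp}\,dp=\delta_{k0}\qquad(k\mbox{ integer}), \label{orth}
\end{equation}
because the integer translates of $\chi$ do not overlap. With amplitudes $r_j>0$,
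$r_1^2+r_2^2=1$, and an adjustable phase $\phi$, the state and its momentum
density are
\begin{equation}
|\psi_\phi\rangle=\sum_j r_je^{ij\phi}|\zeta_j\rangle,\qquad
P_\phi(p)=E(p)[1+V_0\cos(p-\phi)], \label{state}
\end{equation}
where $V_0=2r_1r_2$.

Let us begin by making the scheme of \cite{Guerra} tunable. Behind the slits are
cavities $C1$ and $C2$, holding an even coherent state $|+\rangle_1$ and an odd
coherent state $|-\rangle_2$. On the lower levels $|b\rangle,|c\rangle$ of a
lambda atom, the dispersive interaction in either cavity is
\[
U=\Pi_+(|b\rangle\langle b|+|c\rangle\langle c|)
+\Pi_-(|b\rangle\langle c|+|c\rangle\langle b|),\qquad
\Pi_\pm=\tfrac12(e^{i\pi a^\dagger a}\pm1).
\]
Thus $C1$ does nothing, while $C2$ sends $|b\rangle\to-|c\rangle$ and
$|c\rangle\to-|b\rangle$. If a Ramsey zone prepares
$|\mu_1\rangle=\cos\eta|b\rangle-\sin\eta|c\rangle$, with $0\le\eta<\pi/4$, the
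final state is
\[
\sum_j r_je^{ij\phi}|\zeta_j\rangle|\mu_j\rangle|+\rangle_1|-\rangle_2,\qquad
|\mu_2\rangle=\sin\eta|b\rangle-\cos\eta|c\rangle .
\]
Detecting $b$ or $c$ names the slit correctly with probability $(1+D)/2$, where
$D=\cos2\eta$. Since $\langle\mu_1|\mu_2\rangle=\sin2\eta$, the final momentum
density is
\begin{equation}
P'_\phi(p)=E(p)[1+V\cos(p-\phi)],\qquad V=V_0\sqrt{1-D^2}. \label{cav}
\end{equation}

Now consider an arbitrary device, which is not told the value of $\phi$. It
yields a record $m$, and the atom leaves it with momentum $p'$. It may deflect
the atom, apply corrections depending on $m$, or absorb the atom and emit
another. In all cases its statistics are given by a positive operator valued
measure $G(m,dp')$. Let $P(m|j)=\langle\zeta_j|G(m,\mathbb R)|\zeta_j\rangle$ and
\[
D=\frac12\sum_m|P(m|1)-P(m|2)|,\qquad B_{jl}=\sum_m\sqrt{P(m|j)P(m|l)} .
\]
For the cavities this distinguishability $D$ is the one above. We assume $D>0$
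and keep the abbreviation $V=V_0\sqrt{1-D^2}$. Factoring each term of $D$ as a
difference of squares, the Schwarz inequality gives
$4D^2\le(2-2B_{12})(2+2B_{12})$, which is the known duality inequality
\cite{Englert}
\begin{equation}
B_{12}^2+D^2\le1 . \label{dual}
\end{equation}

We take $\phi$ uniform in $[0,2\pi)$. By a \textit{coupling} we mean any joint
probability distribution of $\phi,p,p'$ in which, for given $\phi$, the variable
$p$ has the density $P_\phi$ and $p'$ has the distribution produced by the
device. The transfer is $q=p'-p$. A \textit{cost} is a nondecreasing function
$F:[0,\infty)\to[0,\infty)$ with $F(0)=0$. Classical random kicks define a
coupling, and so do Bohmian trajectories followed to the far field. No such
picture is needed, however, since the infimum of $\langle F(|q|)\rangle$ over
couplings depends only on the far-field patterns measured with and without the
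device.

Let $\theta,\theta'\in[0,\pi]$ be the distances of $p-\phi$ and $p'-\phi$ from
the nearest multiple of $2\pi$. Then
\begin{equation}
|q|\ge|\theta-\theta'| . \label{fold}
\end{equation}
Inserting (\ref{state}) in $\langle\psi_\phi|G|\psi_\phi\rangle$ and averaging
over $\phi$, we get for $k\ge1$
\begin{equation}
\langle\cos k\theta'\rangle=\sum_jr_jr_{j+k}\,\mathrm{Re}\,\gamma_{j,j+k},\qquad
\gamma_{jl}=\sum_m\int e^{i(l-j)p'}\langle\zeta_j|G(m,dp')|\zeta_l\rangle ,
\label{mom}
\end{equation}
where the first sum runs over the pairs of slits at distance $k$. By positivity
of $G$ and the Schwarz inequality, the measure
$\langle\zeta_j|G(m,\cdot)|\zeta_l\rangle$ has total variation at most
$\sqrt{P(m|j)P(m|l)}$. Hence
\begin{equation}
|\gamma_{jl}|\le B_{jl}. \label{gam}
\end{equation}
A distribution on $[0,\pi]$ is determined by its cosine moments. Write
\[
\rho_v(\theta)=\frac{1+v\cos\theta}{\pi},\qquad
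H_v(\theta)=\frac{\theta+v\sin\theta}{\pi}
\]
for a density on $[0,\pi]$ and its distribution function. By (\ref{orth}) and
(\ref{state}), $\theta$ has density $\rho_{V_0}$. By (\ref{mom}), $\theta'$ has
density $\rho_v$ with $v=V_0\,\mathrm{Re}\,\gamma_{12}$, and $v\le V$ by
(\ref{dual}) and (\ref{gam}). Now keep $\theta'$ with probability
$(V_0-V)/(V_0-v)$, independently of everything else, and otherwise replace it by
$\theta$. This changes its density to $\rho_V$ and does not increase
$|\theta-\theta'|$. Therefore, \textit{for every device, every slit profile with
$w\le d$, every coupling and every cost,}
\begin{equation}
\langle F(|q|)\rangle\ \ge\ T_F:=\inf\langle F(|\theta-\theta'|)\rangle ,
\label{main}
\end{equation}
\textit{where the infimum is over pairs $\theta,\theta'$ with densities
$\rho_{V_0}$ and $\rho_V$.}

Notice that the phase must be unknown for such a general statement, since a
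device that knew $\phi$ could read the path and prepare $|\psi_\phi\rangle$
again. If the device leaves the atom within its own slit, as it does when the
measurement operators are functions of position, the translation $e^{ikp'}$
connects only slits at distance $k$. Then (\ref{mom}), and with it (\ref{main}),
holds for each $\phi$ separately.

Let us now show that the cavities reach (\ref{main}) for narrow slits. Take
$\chi(x)\propto e^{-x/w}$ on $[0,w]$, so that
\[
E(p)\propto(\cosh1-\cos wp)L(p),\qquad L(p)=\frac1{1+w^2p^2},\qquad
\Big|\frac{d\ln E}{dp}\Big|\le2w .
\]
The estimates below are for $w\to0$ at fixed $V<1$, and are uniform in $p$ and
$\phi$. We have $|dL/dp|\le wL$ and $|d^2L/dp^2|\le6w^2L^2$, and for $p\le0$ also
$\int_{-\infty}^pL^2\le\pi L(p)/2w$. For $p\le0$ and $\nu=1,1\pm w$, two
integrations by parts then give
$\int_{-\infty}^pL(u)e^{i\nu u}du=-iL(p)e^{i\nu p}+O(wL(p))$. Combining the three
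frequencies,
\begin{equation}
\int_{-\infty}^pE(u)\cos(u-\phi)\,du=E(p)\sin(p-\phi)+O(wE(p)). \label{osc}
\end{equation}
For $p>0$ the same formula follows by integrating over $[p,\infty)$ and using
(\ref{orth}).

Take any pair $\theta,\theta'$ with densities $\rho_{V_0},\rho_V$. Divide the
momentum axis into cells $[\phi+n\pi,\phi+(n+1)\pi]$, on each of which
$p\mapsto\theta$ is an isometry onto $[0,\pi]$. Draw $p$ from $P_\phi$, draw
$\theta'$ from its conditional distribution given $\theta$, and let $\tilde p$ be
the point of the same cell which corresponds to $\theta'$. Since $E$ varies by a
factor of at most $e^{2\pi w}$ over a cell, the density $\tilde P_\phi$ of
$\tilde p$ and the density (\ref{cav}) obey
\begin{equation}
e^{-2\pi w}P'_\phi\le\tilde P_\phi\le e^{2\pi w}P'_\phi . \label{ratio}
\end{equation}
No probability has crossed the ends of the cells, and $\sin(p-\phi)$ vanishes
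there. So by (\ref{osc}) the distribution functions of $\tilde P_\phi$ and
$P'_\phi$ differ by $O(wE(p))$ at these ends, and by (\ref{ratio}) the same is
true everywhere.

It remains to correct this small mismatch. Put $\epsilon=\sqrt w$. For small $w$
we have $(1-\epsilon)P'_\phi\le\tilde P_\phi$, and on this part of the
distribution we set $p'=\tilde p$. We map the remainder onto $\epsilon P'_\phi$,
preserving order. The distribution functions of the remainder and of its target
still differ by $O(wE(p))$, while the target density is at least
$\epsilon(1-V)e^{-2w}E(p)$ within unit distance of $p$. Hence
$|p'-\tilde p|=O(\sqrt w)$. We have built a coupling in which
$|q|=|\theta-\theta'|$ with probability at least $1-\sqrt w$, and in which always
\begin{equation}
|q|\le|\theta-\theta'|+O(\sqrt w). \label{lift}
\end{equation}
For small $w$ its cost exceeds that of the pair by at most $\sqrt w\,F(\pi+1)$.
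Therefore, \textit{the bound (\ref{main}) is the best possible for every $F$,
$V_0$ and $D$, and the cavity scheme attains it as $w\to0$.} The optimal coupling
depends on $F$, but the same device serves for all $F$.

We now evaluate $T_F$. \textit{If $F$ is convex}, the order-preserving pair is
optimal, by the standard theorem on one-dimensional transport \cite{OT}. Thus
\begin{equation}
T_F=\frac1\pi\int_0^\pi F(\theta'-\theta)\,du,\qquad
u=\theta+V_0\sin\theta=\theta'+V\sin\theta' . \label{convex}
\end{equation}
These are Kepler equations, with Bessel's solution
$\theta=u+2\sum_{n\ge1}(-1)^nJ_n(nV_0)\sin(nu)/n$ and likewise for $\theta'$
\cite{Watson}. Parseval's identity gives the sharp mean square relation
\begin{equation}
\langle q^2\rangle\ \ge\ \frac{2\hbar^2}{d^2}\sum_{n=1}^\infty
\frac{[J_n(nV_0)-J_n(nV)]^2}{n^2}. \label{rms}
\end{equation}
For $D=1$ we have $\theta'-\theta=V_0\sin\theta$, and the right side is
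$\hbar^2V_0^2/2d^2$.

\textit{If $F$ is concave}, leave the common part of $\rho_{V_0}$ and $\rho_V$ in
place and reflect the excess by $\theta\to\pi-\theta$. The cost of this pair is
the right side of
\begin{equation}
T_F=\frac{V_0-V}{\pi}\int_0^{\pi/2}F(\pi-2\theta)\cos\theta\,d\theta .
\label{concave}
\end{equation}
To see that no pair does better, put
$Y(\theta)=\frac12\,\mathrm{sgn}(\pi-2\theta)F(|\pi-2\theta|)$. Then
$Y(\theta)-Y(\theta')\le F(|\theta-\theta'|)$, by concavity if the two points lie
on opposite sides of $\pi/2$ and by subadditivity if they lie on the same side.
The average of $Y(\theta)-Y(\theta')$ is again the right side of (\ref{concave}).
Equations (\ref{convex}) and (\ref{concave}) cover $\langle|q|^\alpha\rangle$ for
all $\alpha>0$. The case $\alpha=1$, $V_0=1$ is Wiseman's value.

\textit{If $F$ is a step at $s\ge0$}, we claim that the sharp relation is
\begin{equation}
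\mathrm{Prob}(|q|>s)\ \ge\ \tau:=\frac1\pi\max\{0,\ |V_0-Ve^{is}|-s\}.
\label{tail}
\end{equation}
Regard $H_v$ as an increasing function on the whole line. We have
\begin{equation}
H_{V_0}(z)-H_V(z+s)=\frac1\pi\big\{\mathrm{Im}[e^{iz}(V_0-Ve^{is})]-s\big\}\le\tau .
\label{gap}
\end{equation}
Since $V_0-Ve^{is}$ has positive real part, if $\tau>0$ there is equality at some
$z\in(0,\pi)$. The event $\theta\le z$, $\theta'>z+s$ then has probability at
least $\tau$, so $T_F\ge\tau$.

Conversely, $|V_0-Ve^{is}|\le V_0-V+s$, so there is $\theta_0\in[0,\pi/2]$ with
$(V_0-V)\sin\theta_0=\pi\tau$. Outside $I=[\theta_0,\pi-\theta_0]$, leave the
common part in place and reflect the excess, whose probability is exactly $\tau$.
On $I$ define $\theta'$ by $H_V(\theta')=H_{V_0}(\theta)-\tau$. This maps $I$ onto
itself and carries $\rho_{V_0}$ to $\rho_V$ there. On $I$ we have
$H_{V_0}-H_V\ge\tau$, so $\theta'\ge\theta$, and (\ref{gap}) gives
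$\theta'\le\theta+s$. Hence $T_F=\tau$.

The function $|V_0-Ve^{is}|-s$ is strictly decreasing, because $V<1$. Let $s_*$
be its zero. By (\ref{tail}), the essential supremum $q_{\max}$ of $|q|$ obeys
\begin{equation}
q_{\max}\ge\frac{\hbar s_*}{d},\qquad s_*^2=V_0^2+V^2-2V_0V\cos s_* . \label{max}
\end{equation}
This too is sharp, by (\ref{lift}) applied to the pair just built with $s=s_*$.
For equal illumination it has a simple consequence. Put $V_0=1$ and
$s^2=\kappa D^2=\kappa(1-V^2)$. From $2-2\cos s\ge s^2-s^4/12$ we get
\[
|1-Ve^{is}|^2-s^2\ge(1-V)^2\Big[1-\kappa(1+V)-\frac{\kappa^2}{12}V(1+V)^2\Big].
\]
The bracket is at least $1-2\kappa-\kappa^2/3$, which vanishes at
$\kappa=2\sqrt3-3$. Therefore
\begin{equation}
q_{\max}\,d\ \ge\ \sqrt{2\sqrt3-3}\ \hbar D\approx0.68\,\hbar D . \label{lin}
\end{equation}
The term we dropped is $O((1-V)^3)$, so any larger constant fails as $D\to0$.
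The first-moment bound gives only $q_{\max}d\gtrsim\hbar D^2/\pi$ for small $D$,
and (\ref{lin}) exceeds it by an unbounded factor. For perfect detection and
equal illumination the sharp relations read
\[
\langle q^2\rangle^{1/2}\ge\frac{\hbar}{\sqrt2\,d},\qquad
q_{\max}\ge\frac\hbar d,\qquad
\mathrm{Prob}(|q|>s)\ge\frac1\pi\Big(1-\frac{sd}{\hbar}\Big).
\]
In particular, the fraction of atoms whose momentum must change is $1/\pi$, where
the description by virtual kicks \cite{Qureshi} uses $1/2$.

Now assume that there are $N$ equally spaced and equally illuminated slits, so
that $r_j=N^{-1/2}$ for $j=1,\dots,N$. Equations (\ref{fold})--(\ref{gam}) are
unchanged. We have $\langle\cos k\theta\rangle=1-k/N$ for $k<N$, and zero for
$k\ge N$, so the distribution function of $\theta$ is $[\theta+t(\theta)]/\pi$ with
\[
t(\theta)=2\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\frac{\sin k\theta}{k}.
\]
Using $\langle|q|\rangle\ge\langle\theta'\rangle-\langle\theta\rangle$ and
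$\theta=\pi/2-(4/\pi)\sum_{k\ \mathrm{odd}}k^{-2}\cos k\theta$, we obtain for
every device
\begin{equation}
\langle|q|\rangle\ \ge\ \frac{4\hbar}{\pi Nd}
\sum_{\substack{j<l\\ l-j\ \mathrm{odd}}}\frac{1-B_{jl}}{(l-j)^2}. \label{N}
\end{equation}
This is sharp for any prescribed $P(m|j)$ in which all pairs of slits have the
same $B_{jl}=B<1$. Indeed, mark slit $j$ with the state
$\sum_m\sqrt{P(m|j)}\,|m\rangle$. The distribution function of $\theta'$ is then
$[\theta+Bt(\theta)]/\pi$. Now $t\ge0$ on $[0,\pi]$, since $t/2$ is an average of
the sums $\sum_{k\le n}k^{-1}\sin k\theta$, which are nonnegative there
\cite{Jackson}. So the order-preserving pair has $\theta'\ge\theta$, and its mean
displacement is the right side of (\ref{N}). The passage to a coupling is as
before, with (\ref{osc}) derived for each harmonic, because the density of
$\theta'$ is at least $(1-B)/\pi$ and every $\sin k(p-\phi)$ vanishes at the ends
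of the cells.

If the detection is perfect, $B=0$, then $\theta'$ is uniform for every device
and the order-preserving pair is $\theta'=\theta+t(\theta)$. Since
$t(0)=t(\pi)=0$, the term $dt/d\theta$ in the density of $\theta$ drops out of the
average of $F(t)$. Therefore, for convex $F$ we have the sharp relation
$\langle F(|q|)\rangle\ge\pi^{-1}\int_0^\pi F(t(\theta))\,d\theta$, and in
particular
\begin{equation}
\langle q^2\rangle\ \ge\ \frac{2\hbar^2}{d^2}\sum_{k=1}^{N-1}
\Big(\frac1k-\frac1N\Big)^2 .
\end{equation}

Let us consider finally the weak-valued distribution $P_{\rm wv}(q)$ of the
transfer \cite{W03,GWPP}, which has been measured \cite{Mir}. It can be negative,
so it is not covered by (\ref{main}). Its setting is two narrow, equally
illuminated slits at $x=\pm\frac12$, and measurement operators $O_\xi(x)$ with
$\sum_\xi|O_\xi(x)|^2=1$. With $K(x,x')=\sum_\xi O_\xi(x)O^*_\xi(x')$, the fringes
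vanish when $K(\frac12,-\frac12)=0$, and \cite{GWPP}
\begin{equation}
\Phi(y):=\int P_{\rm wv}(q)e^{iqy}dq
=\frac14\sum_{x=\pm1/2}[K(x,x-y)+K(x+y,x)]. \label{Phi}
\end{equation}
For vanishing fringes, Garretson, Wiseman, Pope and Pegg showed that the support
of $P_{\rm wv}$ has half-width $\sigma\ge h/6d$. They conjectured that
$\sigma\ge h/4d$. They also conjectured the bound $h/4d$ for the unit-confidence
half-width, the least $s$ with $\int_{-s}^sP_{\rm wv}=1$ \cite[Sec.~V]{GWPP}.

To build counterexamples, let $\beta$ be the continuous function on $[0,\frac52]$
which equals $\pi/4$ at $0$, vanishes on $[\frac12,\frac54]$, equals $\pi/4$ on
$[\frac74,\frac52]$, and is linear in between. Put $g(x)=\cos\beta(x)$ and
$g(-x)=\sin\beta(x)$, and extend $g$ with period $5$. Then $g(x)^2+g(-x)^2=1$, and
\[
M(y)=g(\tfrac12+y)+g(\tfrac12-y)
\]
is continuous, even, of period $5$, and at least $1/\sqrt2$. Let $f$ be any
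continuous, real, even function with $f(0)=1$ and $2|f|\le M$. Define
\[
O_1(x)=g(x)\frac{2f(x-\frac12)}{M(x-\frac12)},\qquad O_2(x)=O_1(-x),\qquad
O_3=\sqrt{1-O_1^2-O_2^2}.
\]
These functions are real and continuous, and $O_1(\frac12)=O_2(-\frac12)=1$, so the
device identifies the slit with certainty. Equation (\ref{Phi}) gives
$\Phi(y)=\frac12[O_1(\frac12+y)+O_1(\frac12-y)]=f(y)$.

We claim that $f_0(y)=\frac15+\frac45\cos(2\pi y/5)$ is admissible. It suffices to
check $2|f_0|\le M$ on $[0,\frac52]$.
\begin{itemize}
\item On $[0,\frac34]$ we have $f_0>0$ and
$2-M=2\sin^2\frac{\pi y}4\le\frac{25}8\sin^2\frac{\pi y}5
\le\frac{16}5\sin^2\frac{\pi y}5=2-2f_0$.
\item On $[\frac34,\frac54]$, $2f_0$ is positive and concave, so it lies below its
tangent at $1$. At $y=\frac34,1,\frac54$ this tangent is less than $1.38$, $0.90$,
$0.42$, while $M$ equals $1+\cos\frac{3\pi}8>1.38$, $\cos\frac\pi8>0.92$,
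$1/\sqrt2$. Between consecutive points $M$ is concave.
\item On $[\frac54,\frac74]$ we have $2|f_0|<0.55<M$.
\item On $[\frac74,\frac94]$, $-2f_0$ is positive and concave. Its tangent at $2$
is less than $0.60$ and $1.20$ at the two ends, where the concave function $M$
equals $1/\sqrt2$ and $\sqrt2$.
\item On $[\frac94,\frac52]$ we have $2|f_0|\le1.2<\sqrt2=M$.
\end{itemize}
Therefore, \textit{there is a perfect path detector with}
\begin{equation}
P_{\rm wv}(q)=\frac15\delta(q)+\frac25\delta\Big(q-\frac h{5d}\Big)
+\frac25\delta\Big(q+\frac h{5d}\Big), \label{counter}
\end{equation}
\textit{and both conjectures are false.} Notice that (\ref{counter}) is a true
probability distribution, although classical kicks drawn from it would leave a
visibility $f_0(1)=1/\sqrt5$.

In fact \textit{the unit-confidence half-width has no positive lower bound.} Given
$s>0$ and $R>0$, the function
\[
f(y)=e^{-y^2}f_0(y)+\tfrac13(1-e^{-y^2})e^{-|y|/R}\sin(s|y|)
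\]
is admissible, because $\frac23<M$. It is integrable, so $P_{\rm wv}$ is
continuous, and
\[
\int_{-s}^sP_{\rm wv}(q)\,dq=\frac1\pi\int f(y)\frac{\sin sy}{y}\,dy .
\]
This tends to infinity with $R$, since $\int_1^\infty y^{-1}\sin^2(sy)\,dy$
diverges. For large $R$ the value $1$ is therefore reached at a half-width smaller
than $s$.

The bound on the support, on the other hand, can be raised. When the fringes
vanish, the vectors $(O_\xi(\pm\frac12))_\xi$ are orthonormal, so
$|K(\frac12,0)|+|K(0,-\frac12)|\le\sqrt2$ and $|\Phi(\frac12)|\le(2+\sqrt2)/4$. If
the support lies in $[-\sigma,\sigma]$, then $A=\mathrm{Re}\,\Phi$ extends to an
entire function of exponential type at most $\sigma$, with $|A|\le1=A(0)$ on the
real line. Such a function obeys $(dA/dy)^2+\sigma^2A^2\le\sigma^2$ \cite{DS}, so
$\arccos A(\frac12)\le\sigma/2$. This follows the reasoning of \cite{W97,GWPP}, at
$y=\frac12$ instead of $y=1$. Together with (\ref{counter}), the infimum of
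$\sigma$ over devices obeys
\begin{equation}
1.096<2\arccos\frac{2+\sqrt2}{4}\ \le\ \frac{d}{\hbar}\inf\sigma\ \le\
\frac{2\pi}5<1.257, \label{window}
\end{equation}
where the previous limits were $\pi/3\approx1.047$ and $\pi/2\approx1.571$.

We should point out what these results say about the conclusion of \cite{Guerra}.
The cavities leave their fields and the single-slit patterns unchanged, but they
do not escape a measurement-disturbance relation, because no device escapes
(\ref{main}). What distinguishes them is that, for narrow slits, they disturb the
momentum distribution as little as quantum mechanics permits. We derived that
relation from the duality inequality and the Fourier relation between position
and momentum, without using $\Delta x\,\Delta p\ge\hbar/2$. A test needs only the
statistics of the record and the far-field patterns as functions of $\phi$, and
the slits may have any width up to $d$. We have not determined the optimum at a
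fixed finite width, the optimum for general costs with partial information on
$N>2$ slits, or the exact constant in (\ref{window}).

\end{document}
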